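\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}
\title[A B\'ezout theorem for reductions of crystalline representations]{A B\'ezout theorem for reductions of families of crystalline Galois representations}
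\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any finite extension of $\Q_p$, and $\bar\rho$ a mod $p$ representation of $G_K$ of any dimension with only scalar endomorphisms. We consider a $w$-parameter algebraic family $W$ of filtered $\varphi$-modules with regular Hodge--Tate weights bounded by $k$. We prove that its members which are congruent modulo $p^m$ to a fixed lift of $\bar\rho$ form an affinoid of degree $O(\deg(W)\,k^{w}(\log k)^{c})$. The exponent $w$ cannot be lowered in general. As an application, under Taylor--Wiles hypotheses, the same bound holds for the number of eigenforms on a definite unitary group whose filtered $\varphi$-modules at $p$ lie in $W$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, and let $g$ be a newform of weight $k\geq2$ and level prime to $p$. Its $p$-adic Galois representation is crystalline at $p$. When the local representation is irreducible, it is a twist of a member of the one-parameter family $V_{k,a_p}$. The reduction of $V_{k,a_p}$ is constant when $a_p$ is small enough, by Berger--Li--Zhu \cite{BLZ} and Bergdall--Levin \cite{BL}. Elsewhere its dependence on $a_p$ becomes more intricate as $k$ grows. Rozensztajn \cite{Roz} measured this growth. Under mild hypotheses, the set of $a_p$ with a given reduction is a finite union of discs with holes, and their number is bounded by a Breuil--M\'ezard multiplicity, which is $O(k)$. Her method needs the parameter space to be a curve.

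Over larger fields, and in higher dimension, a crystalline representation has parameters which are not seen by the characteristic polynomial of Frobenius. Dousmanis \cite{Dou} showed that these parameters change the reduction, already in dimension two over $\Q_{p^2}$. He also constructed families over $\Q_{p^f}$ on which the reduction is constant; see also Guzman \cite{Guz}. In arbitrary weight there are now strong restrictions on which reductions can occur \cite{EG,BGK}. Much less is known about how often the reduction changes along a family. The Breuil--M\'ezard conjecture \cite{BM,EG} predicts that the whole crystalline deformation space has multiplicity $O(k^N)$, where $N$ is the dimension of the variety of Hodge filtrations. To our knowledge, the published proofs which cover all weights concern $\GL_2(\Q_p)$. The conjecture makes no prediction for subfamilies.

In this article we prove a bound of this shape for every algebraic family, in every dimension, over every $p$-adic field and for every $p$. Up to logarithms, each parameter of the family costs one factor of $k$.

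The question has a global counterpart. As is pointed out in \cite{Dou}, the filtered $\varphi$-module of a Hilbert eigenform is in general unknown. Its extra parameters are not Hecke eigenvalues, so the trace formula does not control them. For classical modular forms, Calegari and Sardari \cite{CS,Sar} bounded the number of eigenforms with a prescribed value of $a_p$. We bound the number of eigenforms on a unitary group whose filtered $\varphi$-modules satisfy any prescribed system of algebraic relations.

\subsection{Preliminaries and statement of results}

Let $K/\Q_p$ be a finite extension with maximal unramified subfield $K_0$ and residue field of order $q=p^f$. Let $E\subset\Cp$ be a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k_E$. We normalize $|p|=1/p$. Fix
\[
\bar\rho:G_K\to\GL_d(k_E),\qquad d\geq 2,\qquad \mathrm{End}_{G_K}(\bar\rho)=k_E,
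\]
and a presentation $R=\cO_E[[\xi_1,\dots,\xi_n]]/(\psi_j)_j$ of its universal deformation ring. Let $X$ be the generic fibre of $R$. For $r\in p^{\Q}$ with $r<1$, let $X_r\subset X$ be the affinoid where all $|\xi_i|\leq r$.

A \emph{regular weight} is a tuple of integers $\lambda=(\lambda_{\tau,1}>\dots>\lambda_{\tau,d})_{\tau:K\hookrightarrow E}$. We put
\[
k=\max_{\tau,i}\{3,|\lambda_{\tau,i}|\},\qquad N=[K:\Q_p]\,d(d-1)/2 .
\]
Let $X^\lambda\subset X$ be the locus of crystalline representations whose Hodge filtrations have jumps $\lambda$, and put $X^\lambda_r=X^\lambda\cap X_r$. By Kisin \cite[Theorem 3.3.8]{Kis}, $X^\lambda$ is closed, and it is empty or smooth of pure dimension $N+1$.

Fix an embedding $K_0\hookrightarrow E$, and let $D$ be the corresponding component of a filtered $\varphi$-module of weight $\lambda$. It carries the linear automorphism $\Phi=\varphi^f$. We identify the other components with $D$ by $\varphi,\dots,\varphi^{f-1}$. The Hodge filtration then gives a complete flag $\Fil_\tau$ in $D$ for each $\tau$. Thus filtered $\varphi$-modules of weight $\lambda$ are the points of
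\[
\cF=\GL_d\times(\text{flag variety})^{[K:\Q_p]}
\]
up to simultaneous conjugation by $\GL_d$. The variety $\cF$ does not depend on $\lambda$, and we fix a projective embedding of it. We write $D_x$ for the filtered $\varphi$-module of $x\in X^\lambda$.

\begin{definition}
A \emph{family} is an irreducible closed subvariety $W\subset\cF_{\Cp}$ which is stable under conjugation. Its \emph{number of parameters} is $w=\dim W-(d^2-1)$, and $\deg W$ is the degree of its closure. We write $X^\lambda(W)$ and $X_r^\lambda(W)$ for the reduced closed subspaces, over $\Cp$, where $D_x\in W$.

Let $\cY$ be a reduced closed subspace of pure dimension $w$ of a closed polydisc of radius $r$ over $\Cp$. Its \emph{degree} is the least degree of a finite morphism from $\cY$ to the $w$-dimensional polydisc of radius $r$ given by linear forms with coefficients in $\cO_{\Cp}$.
\end{definition}

\noindent Such morphisms exist by Noether normalization of the reduction \cite[6.3.5]{BGR}. The degree bounds the number of irreducible components of $\cY$.

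\begin{theorem}\label{main}
There is a constant $c$, depending only on $K$, $\bar\rho$, the presentation of $R$ and $r$, with the following property. For every regular weight $\lambda$ and every family $W$ with $w$ parameters, $X^\lambda_r(W)$ is empty or of pure dimension $w$, and
\[
\deg X^\lambda_r(W)\leq c\,\deg(W)\,k^{w}(\log k)^{2n}.
\]
\end{theorem}

\noindent If the coordinates $\xi_i$ vanish at a lift $\rho_0$, and $r=p^{-m}$ with $m\in\Q_{>0}$, then $X^\lambda_r(W)$ is the set of members of $W$ whose reduction modulo $p^m$ is that of $\rho_0$.

All of this notation extends, by taking products, to a finite collection $(K_v,\bar\rho_v)_{v\in S}$. In that case $w=\dim W-|S|(d^2-1)$. We prove Theorem \ref{main} in this generality.

For the global statement we work in the setting of \cite[\S\S2.4, 3.2]{BHS}. Thus $p>2$, and $F/F^+$ is a CM extension which is unramified at all finite places and split at the set $S$ of places above $p$. We fix a definite unitary group of rank $d$, quasi-split at all finite places, and a sufficiently small level, hyperspecial at $p$ and at the inert places. We fix an automorphic $\bar\varrho:G_F\to\GL_d(k_E)$. We assume that $\zeta_p\notin F$ and that $\bar\varrho(G_{F(\zeta_p)})$ is adequate. For each $v\in S$ we choose a place of $F$ above $v$, and we assume that the local component $\bar\rho_v$ of $\bar\varrho$ there has only scalar endomorphisms.

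Let $\mathcal S_\lambda$ be the set of lifts of $\bar\varrho$ which are attached to eigenforms of this level and have weight $\lambda$. Each $\varrho\in\mathcal S_\lambda$ gives a point $D(\varrho)$ of $\cF=\prod_v\cF_v$, up to conjugation. Here $N=[F^+:\Q]\,d(d-1)/2$.

\begin{theorem}\label{global}
There is a constant $c$, depending only on the global data, such that for every regular weight $\lambda$ and every family $W$ with $w$ parameters,
\[
\#\{\varrho\in\mathcal S_\lambda: D(\varrho)\in W\}\leq c\,\deg(W)\,k^w(\log k)^{2n}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] The number of $\varrho\in\mathcal S_\lambda$ with prescribed characteristic polynomials of Frobenius at the places of $S$ is $O(k^{N-|S|(d-1)+\varepsilon})$, uniformly in these polynomials.
\item[(ii)] Let $H\subset\GL_d$ be a reductive subgroup, possibly disconnected, with $h$ positive roots. The number of $\varrho\in\mathcal S_\lambda$ whose local components at $S$ all factor through conjugates of $H$ is $O(k^{[F^+:\Q]h+\varepsilon})$.
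\item[(iii)] Suppose that $p$ is inert in $F^+$. The number of $\varrho\in\mathcal S_\lambda$ whose local component at $p$ extends to a crystalline representation of $G_{\Q_p}$ is $O(k^{d(d-1)/2+\varepsilon})$.
\end{enumerate}
\end{corollary}

\noindent The exponents in (ii) and (iii) are those of Weyl's dimension formula for the smaller groups. So a local condition at $p$ already cuts the number of forms down to the order of magnitude expected for the corresponding global functorial lifts.

\begin{remark}
The family obtained by fixing the determinants has $w=N$, and $\#\mathcal S_\lambda$ has order $k^N$ for suitable weights whose gaps are all comparable to $k$. Hence the exponent in the two theorems cannot be lowered in general. Our constants depend on $r$. We therefore do not bound the Hilbert--Samuel multiplicity of the whole deformation ring, which corresponds to the limit $r\to1$.
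\end{remark}

The proof shows that the lift $x$ is closely approximated by an algebraic function of $D_x$ of degree about $k$. The difficulty is that the Galois lattice defines a norm on $D_x$ which varies transcendentally with $x$. In \S\ref{bal} we replace this norm, with an error $O(\log k)$, by a solution of a piecewise linear equilibrium problem in the building of $\GL(D_x)$. In \S\ref{alg} we show that the solution can be chosen to be an algebraic function of $D_x$ of degree independent of $\lambda$. In \S\ref{poly} we use it to cut the equations of the $(\varphi,\Gamma)$-module down to $O(\log k)$ polynomial equations. The theorems are proved in \S\ref{proofs}.

The iteration in \S\ref{bal} is modelled on Laffaille's construction of strongly divisible lattices \cite{Laf}. The convexity arguments are those used for harmonic maps to buildings \cite{GS}, and the link between filtrations and buildings is developed in \cite{Cor}. The logarithmic error comes from a theorem of Dwork and Robba.

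\begin{notation}
We fix $r<r'<1$ in $p^{\Q}$, and we enlarge $E$ so that the finitely many radii used below lie in $|E|$. The letter $c$ denotes positive constants, which may change from line to line. They never depend on $\lambda$, on $W$, or on the points under consideration. We denote by $C$ any algebraically closed, spherically complete extension of $\Cp$ with $|C^\times|=\mathbb R_{>0}$, and by $\kappa$ its residue field. For a Berkovich point $z$, we write $\cH(z)$ for its completed residue field and $\widetilde\cH(z)$ for the residue field of $\cH(z)$. Vectors and matrices carry the maximum norm.
\end{notation}

\section{Overview of the theory}

\subsection{Families of $(\varphi,\Gamma)$-modules}

We collect what we need from the theory of overconvergent $(\varphi,\Gamma)$-modules. The point is that none of the data in the following proposition depends on $\lambda$.

\begin{proposition}\label{pg}
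There exist an annulus $\cA=\{s_0<|u|<1\}$ over $E$, an analytic function $t$ on $\cA$ with infinitely many zeros, all simple, and finitely many triples $(g_i,\sigma_i,A_i)_{i\geq0}$, where $g_i\in G_K$ and $A_i\in\GL_d(\cO(X_{r'}\times\cA))$, with the following properties.
\begin{enumerate}
\item[(i)] The map $\sigma_0:\{s_0^{1/q}<|u|<1\}\to\cA$ is finite \'etale, and $|\sigma_0(u)|=|u|^q$. For $i\geq1$, $\sigma_i$ is an automorphism of $\cA$, and $|\sigma_i(u)|=|u|$. Each $\sigma_i$ multiplies $t$ by a nonzero constant.
\item[(ii)] The matrices $\bar\rho(g_i)$ generate the image of $\bar\rho$. At every point, $A_i$ is integral and reduces to $\bar\rho(g_i)$.
\item[(iii)] To a point of $X_{r'}$ with values in a finite $E$-algebra, attach the free module over the Robba ring with the $\sigma_i$-semilinear operators given by the $A_i$. Morphisms of these modules are the same as morphisms of the corresponding representations.
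\item[(iv)] Let $x\in X^\lambda_r(C)$, and choose a basis of $D=D_x$. There is a matrix $Z\in\GL_d(\cO(\cA_C)[1/t])$ with
\begin{equation}\label{Z}
A_0\,\sigma_0(Z)=Z\Phi,\qquad A_i\,\sigma_i(Z)=Z\quad(i\geq1),
\end{equation}
such that at every zero $a$ of $t$,
\begin{equation}\label{stalk}
Z^{-1}\cO_a^d=\sum_j t^{-j}\cO_a\otimes\Fil_a^j,\qquad\text{where }\Fil_a=\Phi^{n(a)}\Fil_{\tau(a)} .
\end{equation}
The integer $n(a)$ and the embedding $\tau(a)$ depend only on $a$. The matrix $t\,\frac{dZ}{du}Z^{-1}$ is the value at $x$ of a fixed analytic matrix on $X_{r'}\times\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a finite Galois extension $L/K$ such that the universal representation $\rho$ over $X_{r'}$ is trivial on $G_L$ modulo $12p$. Put $L_\infty=L(\mu_{p^\infty})$. By Berger--Colmez \cite[Propositions 3.2.6 and 4.2.8, Th\'eor\`eme 4.2.9]{BC}, the overconvergent $(\varphi,\Gamma)$-module of $\rho$ over $L$ is free. Moreover, it has a basis which differs from a basis of $\rho$ by a matrix $M$ with $|M-1|<1$ at all radii near $1$. The matrix of $g\varphi^j$ in this basis is $M^{-1}\rho(g)\,g\varphi^j(M)$, which reduces to $\bar\rho(g)$.

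Let $L_0'$ be the maximal unramified subfield of $L_\infty$. After tensoring with $E$, the Robba ring of $L$ is a product of Robba rings in one variable $u$, indexed by the embeddings of $L_0'$. We keep one factor above the chosen embedding of $K_0$, and we let $t$ be Fontaine's period. Let $g_0\in G_K$ act on $L_0'$ as $\varphi^{-f}$. Let the $g_i$, $i\geq1$, lift topological generators of the inertia subgroup of $\mathrm{Gal}(L_\infty/K)$. The operators $\sigma_0=g_0\varphi^f$ and $\sigma_i=g_i$ preserve our factor, and (i) and (ii) hold for $s_0$ near $1$.

The factors are permuted transitively by $\varphi$. So a morphism on one factor which commutes with the $\sigma_i$ extends uniquely to a morphism which commutes with $\varphi$ and $\mathrm{Gal}(L_\infty/K)$. Thus (iii) is the full faithfulness of $\mathbb D^\dagger_{\mathrm{rig}}$ \cite[Theorem 2.2.17]{KPX}.

Over $X_r^\lambda$, the module $\mathbb D_{\mathrm{cris}}$ is locally free and consists of the Galois invariants of $\mathbb D^\dagger_{\mathrm{rig}}[1/t]$ \cite{BC,Bel}. We let $Z$ be the matrix of coordinates of a basis. This gives \eqref{Z}. At classical points, the invertibility of $Z$ and \eqref{stalk} are Berger's description of the $(\varphi,\Gamma)$-module of a crystalline representation \cite{Ber}. They follow at all points because $X_r^\lambda$ is reduced. A priori this holds on a smaller annulus depending on $\lambda$, but the first equation of \eqref{Z} and descent along $\sigma_0$ extend it to $\cA$. Finally, the Lie algebra of $\Gamma$ acts on functions by a unit times $t\,d/du$, acts on the whole family over $X_{r'}$, and kills $D$. This gives the last assertion.
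\end{proof}

Choose $s\in p^{\Q}$ with $s_0<s^q<1$ such that $t$ has no zero on the circle $|u|=s$. For $j\geq-1$, let $z_j$ be the Gauss point of the circle $|u|=s^{1/q^j}$. These circles contain no zero of $t$, and $\sigma_0(z_{j+1})=z_j$. Let $I$ be the closed annulus between $z_2$ and $z_3$, and let $\mathcal C$ be the circle of $z_3$. Over $\mathcal C$, we extend each $A_i$ to an analytic function $A_i(\xi)$ on the whole polydisc $|\xi|\leq r'$.

\subsection{Two rigidity properties}

\begin{lemma}\label{rigid}
Let $\xi\in X_r(C)$, $\dot\xi\in C^n$ and $h\in M_d(\cO(I_C))$. Put
\[
\Lambda(\dot\xi,h)=\Big(\big(A_i\sigma_i(h)-hA_i-dA_i(\dot\xi)\big)_i\big|_{\mathcal C},\ \big(d\psi_j(\dot\xi)\big)_j\Big).
\]
There is a scalar $e\in C$ such that $\max(|\dot\xi|,\|h-e\|_I)\leq c\,\|\Lambda(\dot\xi,h)\|$.
\end{lemma}

\begin{proof}
View $\Lambda$ as a map of orthonormalizable Banach $\cO(X_r)$-modules, with $h$ taken modulo scalars. It suffices to find a continuous left inverse. The source is $P\oplus P'$, where $P$ consists of the $h$ without constant term and $P'$ is finite free.

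Write $h\in P$ as $h^++h^-$, according to the sign of the exponents. On $\mathcal C$ we have $\sigma_0(u)=e_0u^q(1+\epsilon)$ with $|e_0|=1$ and $\|\epsilon\|<1$. Let $A$ be a constant lift of $\bar\rho(g_0)$. The operator $h\mapsto A_0\sigma_0(h)-hA_0$ differs from
\[
h\mapsto A\,h^-(e_0u^q)-h^+A
\]
by an operator of norm $<1$. The displayed operator has a left inverse of norm $1$. So $\Lambda|_P$ is split injective.

It remains to show that $\Lambda$ is injective at each classical point. Indeed, the maximal minors of the map from $P'$ to a complement of $\Lambda(P)$ then generate the unit ideal, so this map is split injective too. Suppose that $\Lambda(\dot\xi,h)=0$. Then $\dot\xi$ is tangent to $X$. The equation $h=(A_0\sigma_0(h)-dA_0(\dot\xi))A_0^{-1}$ extends $h$ step by step towards $|u|=1$, and all the equations persist. They say that $1+\varepsilon h$ is an isomorphism between the modules at $\xi+\varepsilon\dot\xi$ and at $\xi$, where $\varepsilon^2=0$. By Proposition \ref{pg}(iii) this first order deformation is trivial, so $\dot\xi=0$. Then $h$ is an endomorphism of a lift of $\bar\rho$, hence a scalar.
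\end{proof}

\begin{lemma}\label{mono}
\begin{enumerate}
\item[(i)] A point $x\in X_r^\lambda(C)$ is determined by the isomorphism class of $D_x$, and the automorphisms of $D_x$ are scalars.
\item[(ii)] If $D\in\cF(C)$ represents $D_x$, then the $\xi_i(x)$ lie in the closed subfield generated over $\Cp$ by the coordinates of $D$.
\item[(iii)] The space $X^\lambda_r(W)$ is empty or of pure dimension $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
At classical points, an isomorphism $D_x\simeq D_{x'}$ comes from an isomorphism of representations. Scale it so that it is integral with nonzero reduction. The reduction is an endomorphism of $\bar\rho$, hence a nonzero scalar. So $x=x'$, and the isomorphism is scalar. Classical points are Zariski dense in the rigid space of triples $(x,x',D_x\simeq D_{x'})$, and (i) follows.

Let $\widetilde X\to X_r^\lambda$ be the space of bases of $D_x$ up to scalars. By (i), the map $\widetilde X\to\cF$ is injective on points with values in any complete field. Its fibre at $D$ is a nonempty rigid space over the subfield in (ii), so it consists of one rational point. This proves (ii). Both $\widetilde X$ and $\cF$ are smooth of dimension $d^2+N$. So every component of the preimage of $W$ has dimension at least $\dim W$, and injectivity gives equality. This proves (iii).
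\end{proof}

\subsection{Spaces of norms}

We recall some facts about ultrametric norms on a $d$-dimensional $C$-vector space $D$; see \cite{BE,Par}. Every norm has an orthonormal basis. Keeping such a basis orthonormal extends the norm to any larger valued field. Two norms, or a norm and a flag, have a common adapted basis.

Let $(x_l)$ be orthogonal for $\mu$ and $\mu'$. The multiset of the numbers $\log(\mu'(x_l)/\mu(x_l))$ is the \emph{relative position} of $(\mu,\mu')$. We write $a_j(\mu,\mu')$ for the sum of the $j$ largest of them. It is the logarithm of the norm of the identity $(\wedge^jD,\mu)\to(\wedge^jD,\mu')$, and it is concave in $j$. We put
\[
\delta(\mu,\mu')=\max\big(a_1(\mu,\mu'),\,a_1(\mu',\mu)\big),\qquad\text{and note that } a_1(\mu',\mu)=(a_{d-1}-a_d)(\mu,\mu').
\]
The Euclidean length of the relative position is a distance, denoted $\mathrm{dist}$, for which the norms form a complete $\mathrm{CAT}(0)$ space. Its geodesics interpolate the $\log\mu(x_l)$ linearly in a common orthogonal basis.

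\section{Balanced norms on filtered $\varphi$-modules}\label{bal}

In this section we fix $x\in X_r^\lambda(C)$ and a basis of $D=D_x$. For a point $z\in\cA_C$ of type $2$, let $\nu_z(y)=|Zy|_z$. This is a norm on $\cH(z)\otimes D$, and we denote its restriction to $D$ by $\nu^0_z$. By \eqref{Z},
\begin{equation}\label{per}
\nu_z(\Phi y)=\nu_{\sigma_0(z)}(y)\qquad(y\in\wedge^jD).
\end{equation}

\subsection{Configurations of norms}

Take the convex hull, in the Berkovich annulus, of $z_0$, $z_1$ and the zeros of $t$ between them. There is at least one such zero. The \emph{vertices} of this tree are $z_0$, $z_1$ and the branch points. They are joined by \emph{edges}, whose lengths are the logarithmic moduli of the corresponding open annuli. Each zero $a$ is joined to a vertex by a half-line, which we call a \emph{leg} and orient towards $a$.

Let $v^*$ be the vertex next to $z_0$; it is a branch point. We add an edge $[z_1,z^*]$ of the skeleton which $\sigma_0$ maps onto $[z_0,v^*]$. Let $\cT$ be the resulting tree, without the zeros themselves. Let $\cV$ be its set of vertices other than $z_0$ and $z^*$.

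A function on $\cT$ is \emph{subharmonic} (resp.\ \emph{harmonic}) at $v\in\cV$ if the sum of its outgoing slopes at $v$ is $\geq0$ (resp.\ $=0$). We will often use the following fact. If a nonzero vector $U$ has entries in $\cO(\cA_C)[1/t]$, then $\log|U|_z$ is convex on edges and legs, and subharmonic at every $v\in\cV$. Indeed, for a single function the slopes in all directions at $v$ add up to zero, and the directions not in $\cT$ are discs without poles.

We call a continuous function on $\cT$ \emph{moderate} if it is convex on edges and legs, is nonincreasing on legs, and takes equal values at $z_0,z_1$ and equal values at $v^*,z^*$.

\begin{lemma}\label{max}
If a moderate function is subharmonic at $v$, then its value at $v$ is at most the largest of its values at the adjacent vertices. If it is subharmonic at every $v\in\cV$, then it is constant on $\cT$.
\end{lemma}

\begin{proof}
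Suppose that the value at $v$ is at least the values at the adjacent vertices. Then all outgoing slopes are $\leq0$, hence zero. By convexity the function is constant on all edges and legs at $v$. Both assertions follow.
\end{proof}

\begin{definition}
A \emph{configuration} is a tuple $\mu=(\mu_v)_{v\in\cV}$ of norms on $D$. We extend it to $\cT$ as follows.
\begin{enumerate}
\item We put $\mu_{z_0}(y)=\mu_{z_1}(\Phi y)$ and $\mu_{z^*}(\Phi y)=\mu_{v^*}(y)$.
\item On each edge, $\mu_z$ is the geodesic of constant speed.
\item On the leg from $v$ to $a$, choose a basis which is orthogonal for $\mu_v$ and adapted to $\Fil_a$. At distance $l$ from $v$, keep it orthogonal and multiply the norm of the vector of filtration degree $j$ by $\exp(-jl)$.
\end{enumerate}
We say that $\mu$ is \emph{balanced at $v$} if $z\mapsto\log\mu_z(y)$ is subharmonic at $v$ for every nonzero decomposable $y\in\wedge^jD$, and harmonic when $j=d$. It is \emph{balanced} if this holds at every $v\in\cV$.
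\end{definition}

\noindent Since $\wedge^jD^*=\wedge^{d-j}D\otimes(\wedge^dD)^*$, the same condition then holds for the dual norms.

\begin{lemma}\label{relax}
\begin{enumerate}
\item[(i)] For two configurations, the function $z\mapsto a_j(\mu_z,\mu_z')$ is moderate. It is subharmonic at $v$ if both are balanced at $v$.
\item[(ii)] Given $\mu$ and $v$, there is a unique norm $(\mathsf R\mu)_v$ such that replacing $\mu_v$ by it makes $\mu$ balanced at $v$.
\item[(iii)] The map $\mathsf R$ on configurations preserves the order $\leq$ and does not increase the distance $\max_v\delta(\mu_v,\mu'_v)$. Its fixed points are the balanced configurations.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On an edge or a leg, write the identity as a matrix between bases which diagonalize $\mu_z$ and $\mu'_z$. This shows that $a_j$ is a maximum of affine functions. On a leg the matrix respects the filtration, so these functions are nonincreasing. The conditions at $z_0$ and $z^*$ are clear.

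Let $x_1,\dots,x_d$ be orthonormal for $\mu_v$ and orthogonal for $\mu_v'$, with $\mu'_v(x_l)$ nonincreasing. On $\wedge^jD$ we have
\begin{equation}\label{id}
\mathrm{id}=\sum_{|J|=j}x_J^*\otimes x_J .
\end{equation}
Suppose that $j=d$ or $\mu_v'(x_j)>\mu_v'(x_{j+1})$. Then the term $J=\{1,\dots,j\}$ strictly dominates at $v$, hence near $v$. There $a_j=\log\mu_z^*(x_J^*)+\log\mu'_z(x_J)$, which is subharmonic at $v$. For any other $j$, take the nearest indices on either side which are of this kind or zero. By concavity, $a_j$ is at least the linear interpolation of the two corresponding functions, with equality at $v$. So $a_j$ is subharmonic at $v$ as well.

(ii) The norms at the vertices $v'$ adjacent to $v$ do not involve $\mu_v$. For each leg $a$ at $v$, choose bases $\omega_{a,j}$ of the nonzero graded pieces of $\Fil_a$. Consider the function on norms
\[
\|\cdot\|\ \longmapsto\ \sum_{v'}\frac{\mathrm{dist}(\|\cdot\|,\mu_{v'})^2}{2\,\mathrm{length}[v,v']}+\sum_a\sum_j j\log\|\omega_{a,j}\| .
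\]
By summation by parts, the second sum is a positive combination of the convex functions $\log\|\det\Fil_a^j\|$, plus a multiple of the affine function $\log\|\det D\|$. So the function is continuous and strongly convex, and it attains its minimum. Replace $\mu_v$ by the minimizer.

Let $y$ span the determinant of a subspace $D'\subset D$. Let $\gamma$ be the ray from $\mu_v$ which multiplies the norm by $\exp(-l)$ on $D'$ and preserves it on an orthogonal complement. Up to normalization, $\log\|y\|$ is the Busemann function of $\gamma$, and the term indexed by $a$ is the Busemann function of the leg. Consider the derivative along $\gamma$ of the term attached to an edge or a leg, and the slope of $\log\mu_z(y)$ along that edge or leg. By the first variation formula, both are minus the scalar product of the two initial velocities. So the sum of the slopes is the derivative of our function along $\gamma$, which is $\geq0$. For $D'=D$ we can move in both directions, and the sum is zero. This proves existence.

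Uniqueness, and the fact that $\mathsf R$ preserves the order, follow from (i) with $j=1$ and Lemma \ref{max}. Since $\mathsf R$ commutes with multiplication by positive constants, (iii) follows.
\end{proof}

\subsection{Comparison with the Galois lattice}

\begin{lemma}\label{const}
There is a number $B=c\log k\geq1$ such that $\delta(\nu^0_v,\nu_v)\leq B$ for all $v\in\cV$. Moreover, $\delta(\nu^0_{z_0},\nu^0_{z_1})\leq ck$.
\end{lemma}

\begin{proof}
For $0\neq y\in D$, put $\Delta_j(y)=\log\nu_{z_{j+1}}(y)-\log\nu_{z_j}(y)$. By \eqref{stalk}, $t^kZy$ is analytic, so $\log|t^kZy|_z$ is convex along the skeleton. The segment $[z_1,z_2]$ is $q$ times shorter than $[z_0,z_1]$. Hence
\[
q\Delta_1(y)\geq\Delta_0(y)-ck .
\]
By \eqref{per}, $\Delta_{j+1}(\Phi y)=\Delta_j(y)$. Taking infima over $y$ gives $\Delta_0\geq-ck$. The sum of the values of $\Delta_0$ on a common orthogonal basis of $\nu^0_{z_0}$ and $\nu^0_{z_1}$ is $-\log|\det\Phi|$, which is $O(k)$ by weak admissibility. Therefore $|\Delta_j|\leq ck$ for all $j$. This proves the second assertion.

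By convexity, the slopes of $\log|t^kZy|_z$ on $[z_0,z_2]$ are $O(k)$. So the Laplacian of this subharmonic function has mass $O(k)$ on the corresponding annulus. It follows that all the slopes of $\log\nu_z(y)$ on $\cT$ are $O(k)$.

Now fix $v$, and take the basis of $D$ to be orthonormal for $\nu_v^0$. Then $|Z|_v\leq1$, and it suffices to show that $|\det Z|_v\geq k^{-c}$. Choose an affine coordinate $T$ for which $v$ is the Gauss point. The columns of the reduction $\widetilde Z\in M_d(\kappa(T))$ are linearly independent over $\kappa$. Its entries have poles only in the directions of $\cT$, and these poles have order $O(k)$ by the bound on slopes. So a nonzero $\kappa$-linear combination of the columns vanishes to order at most $ck$ at any given point. Consequently, among the rows of the matrices
\[
Z^{[j]}=\frac1{j!}\frac{d^jZ}{dT^j},\qquad 0\leq j\leq ck,
\]
there are $d$ whose determinant has absolute value $1$ at $v$.

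Write $Z^{[j]}=G_jZ$. The theorem of Dwork and Robba \cite[Chapter IV, \S3]{DGS} states that
\[
|G_j|_v\leq j^{d-1}\max(1,|G_1|_v)^{d-1}\qquad(j\geq1)
\]
whenever the solutions of $Z'=G_1Z$ converge on the generic open unit disc. This is the case here, because $Z$ is analytic and invertible outside finitely many residue classes. By Proposition \ref{pg}(iv), $|G_1|_v\leq c$. Hence $1\leq k^c|\det Z|_v$.
\end{proof}

For a configuration $\mu$, put $\alpha_j(z)=a_j(\mu_z,\nu_z)$, computed over $\cH(z)$.

\begin{lemma}\label{gap}
The functions $\alpha_j$ and $-\alpha_d$ are moderate. Suppose that $\mu$ is balanced at $v$. Then $\alpha_d$ is harmonic at $v$. For $0<j<d$, the function $\alpha_j$ is subharmonic at $v$ provided that
\[
(2\alpha_j-\alpha_{j-1}-\alpha_{j+1})(v)>6dB .
\]
\end{lemma}

\begin{proof}
In a basis which diagonalizes $\mu_z$ along an edge or a leg, $\alpha_j=\max_J\log(\nu_z(x_J)/\mu_z(x_J))$. Each term is convex. On a leg its limiting slope is zero by \eqref{stalk}, so it is nonincreasing. With \eqref{per}, this shows that $\alpha_j$ is moderate. The assertions about $\alpha_d$ hold because $\det Z$ has no zeros or poles outside the zeros of $t$.

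For the last assertion, use \eqref{id} with a basis adapted to $\mu_v$ and $\nu^0_v$. By Lemma \ref{const}, replacing $\nu_v$ by $\nu^0_v$ changes logarithms of norms on exterior powers by at most $dB$. The hypothesis therefore gives $\log(\nu^0_v(x_j)/\nu_v^0(x_{j+1}))>2dB$. So the term $J=\{1,\dots,j\}$ strictly dominates for $\nu_v$. Near $v$ we get $\alpha_j=\log\mu_z^*(x_J^*)+\log\nu_z(x_J)$, and both terms are subharmonic at $v$.
\end{proof}

\begin{proposition}\label{exist}
There is a balanced configuration $\mu$ with $\delta(\mu_v,\nu_v^0)\leq c\log k$ for all $v\in\cV$.
\end{proposition}

\begin{proof}
Put $c_j=dB+4dB\,j(d-j)$. Let $\Omega$ be the set of configurations with $\alpha_j\leq c_j$ for all $j$ and $\alpha_d\geq-dB$, at every vertex. It contains $\nu^0=(\nu^0_v)_v$, and all its elements lie within distance $b=c\log k$ of $\nu^0$.

We claim that $\mathsf R(\Omega)\subset\Omega$. Take $\mu\in\Omega$ and replace $\mu_v$ by $(\mathsf R\mu)_v$. Lemmas \ref{max} and \ref{gap} give $|\alpha_d(v)|\leq dB$. Choose $j\in\{0,\dots,d\}$ maximizing $\alpha_j(v)-c_j$, and suppose that the maximum is positive. Then $0<j<d$, and
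\[
(2\alpha_j-\alpha_{j-1}-\alpha_{j+1})(v)\geq2c_j-c_{j-1}-c_{j+1}=8dB .
\]
The same two lemmas give $\alpha_j(v)\leq c_j$, a contradiction. This proves the claim.

For comparable norms we have $\delta\leq|a_d|$, so bounded monotone sequences of configurations converge. Let $\mu^{(i)}=\sup_{j\geq i}\mathsf R^j\nu^0$, and let $\mu^\infty$ be the limit of this decreasing sequence. Since $\mathsf R\mu^{(i)}\geq\mu^{(i+1)}$, we have $\mathsf R\mu^\infty\geq\mu^\infty$. So the sequence $\mathsf R^j\mu^\infty$ is increasing. It stays within distance $b$ of $\mathsf R^j\nu^0$, hence within $2b$ of $\nu^0$. Its limit is the required fixed point of $\mathsf R$.
\end{proof}

\section{Families of balanced norms}\label{alg}

Balanced configurations are defined in terms of $D$ and $\lambda$ alone. When $\bar\rho$ is reducible, they need not all be close to a multiple of $\nu^0$. We show that they form a polyhedral set, and that $\nu^0$ is close to one of its vertices.

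\subsection{The set of balanced configurations}

Fix a leg, from $v$ to $a$. For a configuration $\mu$, compare the norms induced on the $d$ graded lines of $\Fil_a$ by $\mu_v$ and by the standard norm of $D=C^d$. Let $\beta(\mu)\in\mathbb R^d$ be the vector of logarithms of the ratios.

\begin{lemma}\label{beta}
If $\mu$ and $\mu'$ are balanced, then for every $z\in\cT$ the relative position of $(\mu_z,\mu'_z)$ is $\beta(\mu')-\beta(\mu)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{relax}(i) and \ref{max}, the relative position does not depend on $z$. Along the leg, the identity is a triangular matrix in adapted orthonormal bases. The absolute values of its diagonal entries are constant, and the other entries tend to zero.
\end{proof}

\begin{proposition}\label{segment}
Let $\mu,\mu^+,\mu^-$ be balanced, with $\beta(\mu^\pm)=\beta(\mu)\pm\theta$ and $\sum\theta_l=0$. Suppose that $\delta(\mu_v,\nu^0_v)\leq b$ for all $v\in\cV$, where $b\geq B$. Then $\max|\theta_l|\leq cb$.
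\end{proposition}

\begin{proof}
Sort the $\theta_l$ in nonincreasing order, and let $\gamma=\theta_j-\theta_{j+1}$ be the largest gap. We assume that $\gamma/b$ exceeds a large constant, and we construct a nonscalar endomorphism of $\bar\rho\otimes\kappa$. Note that $\delta(\mu_z,\nu_z)\leq cb$ on all of $\cT$, because the $\alpha_i$ and $-\alpha_d$ are moderate.

By Lemma \ref{beta}, $\mu_z$ is the midpoint of $\mu_z^-$ and $\mu_z^+$. So there is a basis $(x_l)$ which is orthonormal for $\mu_z$ and orthogonal for $\mu_z^\pm$, with $\log\mu_z^\pm(x_l)=\pm\theta_l$. Let $\pi_z\in\mathrm{End}(D)$ be the projector onto the first $j$ vectors along the others.

Let $z'$ be equal or close to $z$, and take any such bases at $z$ and at $z'$. The transition matrix and its inverse have $(l,l')$ entry at most $2\exp(-|\theta_l-\theta_{l'}|)$. So $\pi_z-\pi_{z'}$ has norm at most $4\exp(-\gamma)$ for $\mu_z$. Put $\Pi_z=Z\pi_zZ^{-1}$, a nonzero idempotent. By our assumption on $\gamma$,
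\begin{equation}\label{close}
|\Pi_z-\Pi_{z'}|_{z'}<1\leq|\Pi_{z'}|_{z'} .
\end{equation}

Thus the function $\phi(z)=\log|\Pi_z|_z$ agrees locally with the logarithm of the norm of a fixed matrix over $\cO(\cA_C)[1/t]$. It is therefore convex on edges and legs, and subharmonic at all $v\in\cV$. It is bounded, hence nonincreasing on legs. For $z\in[z_1,z^*]$ we may take $\pi_z=\Phi\pi_{\sigma_0(z)}\Phi^{-1}$. Then \eqref{Z} gives
\begin{equation}\label{conj}
\Pi_z=A_0\,\sigma_0(\Pi_{\sigma_0(z)})A_0^{-1},\qquad \Pi_z=A_i\,\sigma_i(\Pi_z)A_i^{-1}\quad(i\geq1).
\end{equation}
So $\phi$ is moderate. By Lemma \ref{max} it is a constant $\log|e|$, with $e\in C$ and $|e|\geq1$.

For $z\neq z_0,z^*$, the reduction of $e^{-1}\Pi_z$ at $z$ is a matrix of rational functions on $\mathbb P^1_\kappa$. It has no pole in a direction of $\cT$, because $\phi$ is constant. It has none in the other directions, which contain no zero of $t$. So it is a nonzero constant matrix $\bar\pi$. By \eqref{close}, $\bar\pi$ is locally constant in $z$, hence constant. By \eqref{conj} and Proposition \ref{pg}(ii), it commutes with $\bar\rho$.

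If $|e|>1$, then $\bar\pi^2=0$. If $|e|=1$, then $\bar\pi$ is idempotent, and $\bar\pi\neq1$ because $1-\Pi_z$ is also a nonzero idempotent. In both cases $\bar\pi$ is not scalar, which is a contradiction.
\end{proof}

\subsection{An algebraic choice of basis}

Proposition \ref{pg}(iv) is not affected when $Z$ is multiplied by a scalar.

\begin{definition}
A point $D\in\cF(C)$ representing $D_x$ is a \emph{good representative} of $x$ if the corresponding matrix $Z$ can be scaled so that $|Z^{\pm1}|_{z_0}\leq k^{c_0}$. Here $c_0$ is the constant provided by the next proposition.
\end{definition}

\begin{proposition}\label{good}
There exist a constant $c_0$ and a constructible set
\[
\mathcal G\subset\cF\times\mathbb A^{d[K:\Q_p]}\times\GL_d,
\]
defined over $\Q$ and with finite fibres over the first two factors, with the following property. For every $\lambda$, every $x\in X_r^\lambda(C)$ and every representative $D$ of $D_x$, there is a $g$ such that $(D,(p^{\lambda_{\tau,i}}),g)\in\mathcal G$ and $g^{-1}\cdot D$ is a good representative of $x$.
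\end{proposition}

\begin{proof}
Put $y=(D,(p^{\lambda_{\tau,i}}))$, and encode each norm by an orthonormal basis. The lengths of the edges of $\cT$ are fixed rational multiples of $\log p$. So, after multiplication by $\log p$, the slopes of $\log\mu_z$ on the vectors of an adapted basis are fixed rational multiples of logarithms of absolute values of elements of $C$. On the legs, these elements are the $p^{\lambda_{\tau,i}}$. The slope on any other vector is the largest slope among its dominant coordinates. Hence the condition ``$\mu$ is balanced and $\beta(\mu)=\beta$'' is expressed by a single first order formula in the language of valued fields, with parameters $y$. The formula does not depend on $\lambda$.

Let $\mathcal P$ be the set of $\beta(\mu)$, for $\mu$ balanced, which lie in the hyperplane $\sum\beta_l=0$. It is closed, by Lemmas \ref{beta} and \ref{relax}(iii). Algebraically closed, nontrivially valued fields admit elimination of quantifiers in the language with sorts for the field and the value group \cite[Theorem 2.1.1]{HHM}. So $\mathcal P$ is a union of closed cells of an arrangement of hyperplanes $L(\beta)=\log|Q(y)|$. Here $L$ runs over a fixed finite set of integral linear forms, and $Q$ over a fixed finite set of rational functions over $\Q$.

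Take $\mu$ as in Proposition \ref{exist}, and scale $\mu$ and $Z$ so that $\beta(\mu)\in\mathcal P$. If $\beta(\mu)$ is not a vertex of the arrangement, choose a line through it in the affine span of its cell. By Proposition \ref{segment}, this line meets the boundary of the cell within distance $c\log k$. Move to that point. By Lemma \ref{beta}, the new configuration is still within $c\log k$ of $\nu^0$, with a larger $c$. After at most $d-1$ steps, $\beta(\mu)$ is a vertex. By Lemma \ref{beta} this vertex determines $\mu$. If the columns of $g$ form any orthonormal basis of $\mu_{z_0}$, then $g^{-1}\cdot D$ is a good representative, by Lemma \ref{const} and \eqref{per}.

The set of these $g$ is nonempty. It is defined by one of a fixed finite list of formulas with parameters $y$, one for each set of hyperplanes which can cut out a vertex. In any algebraically closed valued field of characteristic $(0,p)$, the algebraic closure of $\Q(y)$ is an elementary substructure. So whenever one of these formulas has a solution $g$, it has a solution which is algebraic over $\Q(y)$. By the compactness theorem, there is a finite set of polynomials $P(y,T)$ over $\Q$ such that, for some solution $g$, each entry of $g$ is a root of one of the $P(y,\cdot)$ which is not identically zero. This condition defines $\mathcal G$.
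\end{proof}

\section{Polynomial equations for families of crystalline representations}\label{poly}

\begin{proposition}\label{eq}
Let $x_1,\dots,x_l\in X_r^\lambda(C)$ have good representatives $D_1,\dots,D_l$. Let $\cF^\circ\simeq\GL_d\times\mathbb A^N$ be a product of $\GL_d$ with big cells, defined over $\Cp$ and containing all the $D_i$. Then there exist an integer $m=O(\log k)$ and a system of $n+m$ polynomials $P(D,\xi,\zeta)$ over $\Cp$ on $\cF^\circ\times\mathbb A^n\times\mathbb A^m$ such that:
\begin{enumerate}
\item[(i)] they have degree $O(k)$ in $D$, degree $O(\log k)$ in $\xi$, and degree at most $1$ in $\zeta$;
\item[(ii)] for each $i$, the system $P(D_i,\xi,\zeta)=0$ has a solution with $|\xi-\xi(x_i)|<r$ at which the Jacobian in $(\xi,\zeta)$ is invertible.
\end{enumerate}
The implied constants do not depend on $\lambda$, on $l$, or on the points.
\end{proposition}

\begin{proof}
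We work to precision $\epsilon=k^{-M}$, where the constant $M$ is chosen at the end. The constants $c$ in this proof do not depend on $M$, but those in $O(\cdot)$ may.

Several linear maps will be chosen \emph{generically}. This means that they have finitely many nonzero coefficients, all in $\cO_{\Cp}$, whose reductions avoid a proper Zariski closed set over $\kappa$ attached to each $x_i$. Such a choice can be made for all the points at once, because $\overline{\mathbb F}_p$ is infinite. We may therefore describe the construction at one point $x$, with representative $D$.

Put $Y=Z^{-1}$, $\Phi_0=\Phi$, and $\Phi_i=1$ for $i\geq1$. Then \eqref{Z} reads $\Phi_i\sigma_i(Y)=YA_i$. Since $D$ is good, this equation and Lemma \ref{const} give
\begin{equation}\label{bounds}
|(\Phi^{-j}Y)^{\pm1}|_{z_j}\leq k^c\quad(j\geq0),\qquad |\Phi^{\pm1}|\leq \exp(ck).
\end{equation}
Let $\mathcal M$ be the sheaf spanned by the columns of $Y$. By \eqref{stalk}, it depends only on $D$ and $\lambda$. Let $J$ be the closed annulus between $z_1$ and $z_4$, and $J'$ the one between $z_0$ and $z_5$. Thus $I\subset J\subset J'$.

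\smallskip
\emph{Step 1: a space of $O(k)$ sections.} Let $Q(u)$ be the monic polynomial whose roots are the zeros of $t$ in $J'$. On $J'$ we have $Q^k\cO^d\subset\mathcal M\subset Q^{-k}\cO^d$. Let $y$ be a column of $Y$. Dividing $2k$ times by $Q$, we write
\[
Q^ky=y_0+Q^{2k}y_1,
\]
where $y_0$ is a polynomial of degree $<2k\deg Q$ and $\|y_1\|_{J'}\leq\exp(ck)$. Truncate the Laurent series $y_1$ to exponents of size $O(k)$. As $J$ lies in the interior of $J'$, we obtain a section $y'$ of $\mathcal M$ with $\|Z(y-y')\|_J\leq\epsilon$.

This section lies in $\mathcal E=H^d\cap\mathcal M(J')$, where $H$ is spanned by the $Q^{-k}u^j$ with $|j|\leq k_1$, and $k_1=O(k)$. We take $k_1$ so large that $H$ surjects onto $Q^{-k}\cO/Q^k\cO$. Choose a basis of the kernel of this surjection, and lifts of the elements $t^j$, $-k\leq j<k$, at each zero $a$. By \eqref{stalk}, $\mathcal E$ then has a basis of $O(k)$ vectors whose coordinates are polynomials of bounded degree on $\cF^\circ$, after clearing powers of $\det\Phi$.

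\smallskip
\emph{Step 2: a space of $O(\log k)$ sections.} Embed $\mathcal E$ in $H^d\oplus H^d$ by $b\mapsto(\Phi^{-1}b,\Phi^{-4}b)$. Give the two factors the norms at $z_1$ and at $z_4$, which have orthonormal bases independent of $D$. By \eqref{bounds} and the maximum principle, the induced norm on $\mathcal E$ is within a factor $k^c$ of $b\mapsto\|Zb\|_J$. Let $\mathcal E^\circ$ be its unit ball.

The Pl\"ucker vector $\omega(D)$ of $\mathcal E$ is given by polynomials of degree $O(k)$. Contracting it with a constant covector $\chi$ of degree $\dim\mathcal E-1$ gives an element $b_\chi(D)\in\mathcal E$, again polynomial of degree $O(k)$. As $\chi$ runs over the integral covectors, the $b_\chi$ fill out $\mathcal E^\circ$, up to one common scalar of absolute value $|\omega(D)|$.

For $b\in\mathcal E^\circ$ we have $\|Zb\|_J\leq k^c$. So, outside a fixed set of $m_0=O(\log k)$ Laurent coefficients, all terms of $Zb$ have norm at most $\epsilon$ on $I$. The image of $\mathcal E^\circ$ under these $m_0$ coefficients is a free $\cO_C$-module of rank at most $m_1=\min(m_0,\dim\mathcal E)$. Choose $\chi_1,\dots,\chi_{m_1}$ generically. Then the $b_{\chi_j}$ are linearly independent and, after division by the common scalar, they generate this image, by Nakayama's lemma.

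Let $\mathcal B$ be the space of $d\times d$ matrices whose columns lie in the span of the $b_{\chi_j}$. It has dimension $m=dm_1$, and we let $\zeta$ be its coordinates. By Step 1, there is a matrix
\[
Y_1\in\mathcal B\qquad\text{with}\qquad\|ZY_1-1\|_I\leq k^c\epsilon .
\]

\smallskip
\emph{Step 3: the exact equations.} Let $\ell_0$ be a generic linear form on $M_d(\cO(\mathcal C))$, and put $\ell(Y')=\ell_0(\Phi^{-3}Y')$. Then $|\ell(Y)|=|\Phi^{-3}Y|_{z_3}$. We rescale $Y$ and $Y_1$ so that $\ell(Y)=1$; this preserves \eqref{bounds}. For a matrix $Y'$ with columns in $\mathcal M(I)$, define
\[
\Psi(\xi',Y')=\Big(\big(\Phi^{-3}(\Phi_i\sigma_i(Y')-Y'A_i(\xi'))\big)_i\big|_{\mathcal C},\ \big(\psi_j(\xi')\big)_j,\ \ell(Y')-1\Big).
\]
The target has an orthonormal basis independent of $D$.

We use the coordinates $\mathbf v=(\dot\xi,h)$ given by $\xi'=\xi(x)+\dot\xi$ and $Y'=Y(1+h)$, with norm $\max(|\dot\xi|,\|h\|_I)$. Then $\Psi(0)=0$. The derivative $d\Psi$ at $0$ consists of $\Lambda(\dot\xi,h)$, with its matrix components multiplied by $\Phi^{-3}Y$, together with $\ell(Yh)$. For a scalar $e$ we have $e=\ell(Yh)-\ell(Y(h-e))$. So Lemma \ref{rigid} and \eqref{bounds} give
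\begin{equation}\label{lower}
k^{-c}\|\mathbf v\|\leq\|d\Psi(\mathbf v)\|\leq k^c\|\mathbf v\| .
\end{equation}
On the ball $\|\mathbf v\|\leq\epsilon^{1/2}$, the map $\Psi-d\Psi$ has Lipschitz constant at most $k^c\epsilon^{1/2}$.

\smallskip
\emph{Step 4: the polynomial equations.} The $A_i$ and the $\psi_j$ converge for $|\xi|\leq r'$. So their Taylor polynomials of degree $O(\log k)$ approximate them to within $\epsilon$ for $|\xi|\leq r$. Let $\Psi^\sharp$ be the result of substituting these polynomials in $\Psi$.

The space $U=C^n\oplus Z\mathcal B$ has dimension $n+m$. A generic linear map $\mathrm{pr}$ from the target of $\Psi$ to $C^{n+m}$ has norm at most $1$ and is isometric on $d\Psi(U)$. Let $P$ be $\mathrm{pr}\circ\Psi^\sharp$, restricted to $Y'\in\mathcal B$ and multiplied by a fixed power of $\det\Phi$. It satisfies (i).

Put $\mathbf v_1=(0,ZY_1-1)$. For $\mathbf v\in U$ with $\|\mathbf v\|\leq\epsilon^{1/2}$, the difference
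\[
\mathrm{pr}\,\Psi^\sharp(\mathbf v_1+\mathbf v)-\mathrm{pr}\,d\Psi(\mathbf v)
\]
has norm at most $k^c\epsilon$ and Lipschitz constant at most $k^c\epsilon^{1/2}$. By \eqref{lower}, $\mathrm{pr}\circ d\Psi:U\to C^{n+m}$ has an inverse of norm at most $k^c$. If $M$ is large enough, then $\epsilon^{1/2}<r$, and the contraction principle gives a zero of $P$ in this ball, with invertible Jacobian. This proves (ii).
\end{proof}

\section{Reductions of crystalline representations}\label{proofs}

We now allow a finite collection $(K_v,\bar\rho_v)_{v\in S}$. Lemma \ref{mono} holds with the same proof. Propositions \ref{good} and \ref{eq} extend by treating each factor separately and juxtaposing the systems of equations.

\subsection{Proof of Theorem \ref{main}}

Put $\cY=X_r^\lambda(W)$, and assume that it is nonempty. By Lemma \ref{mono}(iii) it has pure dimension $w$. Let $y=(y_1,\dots,y_w)$ be integral linear forms which give a finite morphism from $\cY$ to the polydisc of radius $r$. Let $\eta$ be the Gauss point of that polydisc, and let $x_1,\dots,x_l$ be the points of $\cY$ above it. The fraction field of a Tate algebra over $\Cp$ is stable \cite[5.3.2]{BGR}, and its value group is divisible. Hence
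\begin{equation}\label{stable}
\deg\cY\leq\deg(y|_{\cY})=\sum_i[\widetilde\cH(x_i):\widetilde\cH(\eta)] .
\end{equation}
We choose $C$ so large that all the $\cH(x_i)$ embed in it, and we regard the $x_i$ as $C$-points.

By Lemma \ref{mono}(i), the orbit of each $D_{x_i}$ has dimension $\dim W-w$. Cut $W$ by that many general hyperplanes over $\Cp$. We get a variety $W_1$, of dimension at most $w$ and degree at most $\deg W$, which meets all these orbits. Let $W_2$ be the Zariski closure of
\[
\{g^{-1}\cdot D:\ D\in W_1,\ (D,(p^{\lambda_{\tau,i}}),g)\in\mathcal G\}.
\]
Since $\mathcal G$ has finite fibres, $\dim W_2\leq w$. Since $\mathcal G$ does not depend on $\lambda$, B\'ezout's inequality shows that the degrees of the components of $W_2$ add up to at most $c\deg W$. By Proposition \ref{good}, each $x_i$ has a good representative $D_i\in W_2(C)$.

Apply Proposition \ref{eq} to these points. Let
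\[
\mathcal Z\subset(W_2\cap\cF^\circ)\times\mathbb A^n\times\mathbb A^m
\]
be the variety where $P=0$ and the Jacobian is invertible. It is \'etale over $W_2$, so $\dim\mathcal Z\leq w$. The solutions in Proposition \ref{eq}(ii) define Berkovich points $x_i'$ of $\mathcal Z$.

By Lemma \ref{mono}(i) and (ii), the $x'_i$ are distinct and $\cH(x_i)\subset\cH(x_i')$. Since $|\xi(x_i')-\xi(x_i)|<r$, the map $y$ sends $x_i'$ to $\eta$, and the two resulting embeddings of $\widetilde\cH(\eta)$ in $\widetilde\cH(x_i')$ agree. In particular, $x_i'$ is an extension of the Gauss valuation to the function field of a component of $\mathcal Z$ which is generically finite over $\mathbb A^w$. By the fundamental inequality for extensions of valuations, the right hand side of \eqref{stable} is at most the number of points in a general fibre of $y:\mathcal Z\to\mathbb A^w$.

These points are isolated solutions of the $n+m$ equations $P=0$ and of $w$ linear equations in $\xi$. They lie on $\overline W_2\times\mathbb P^n\times\mathbb P^m$, where $\overline W_2$ is the closure of the $w$-dimensional part of $W_2\cap\cF^\circ$ in the affine coordinates of $\cF^\circ$. Its degree is again at most $c\deg W$. Let $H_1,H_2,H_3$ be the three hyperplane classes. By the multihomogeneous B\'ezout inequality \cite[\S12.2]{Ful}, the number of isolated solutions is at most
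\[
\big(ck\,H_1+c\log k\,H_2+H_3\big)^{n+m}H_2^w\ \leq\ c\deg(W)\,(n+m)^n\,k^w(\log k)^{n-w}.
\]
Since $m=O(\log k)$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{global}}

We first compare linear projections with arbitrary analytic ones.

\begin{lemma}\label{schwarz}
Let $\cY$ be a reduced closed subspace of pure dimension $e$ of a polydisc of radius $r_2$. Let $\cY'\subset\cY$ be a Weierstrass domain contained in the polydisc of radius $r_1<r_2$. Let $y_1,\dots,y_e\in\cO(\cY)$ be bounded by $c_1\geq1$, and suppose that they define a finite morphism of degree $\Delta$ from $\cY'$ to the unit polydisc. Then $\Delta\leq c_2^e\deg\cY$ for every integer $c_2$ with $(r_2/r_1)^{c_2}>c_1$.
\end{lemma}

\begin{proof}
The image of $\cO(\cY)$ is dense in $\cO(\cY')$. So there are $b_1,\dots,b_\Delta\in\cO(\cY)$ which are linearly independent over $\Cp\langle y\rangle$ in $\cO(\cY')$, and they span a closed free submodule. Let $V_j$ be the span of the $b_iy^\alpha$ with $|\alpha|\leq j$. Then $\dim V_j\sim\Delta j^e/e!$, and
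\[
\|\phi\|_{\cY}\leq c_3\,c_1^j\,\|\phi\|_{\cY'}\qquad(\phi\in V_j),
\]
where $c_3$ does not depend on $j$.

Take a finite linear projection of degree $\deg\cY$, and let $\mathfrak n$ be the ideal of the origin in its target. Then $\dim\cO(\cY)/\mathfrak n^i\cO(\cY)\sim\deg(\cY)\,i^e/e!$. If $\phi\in\mathfrak n^i\cO(\cY)$, then the $l$-th coefficient of its characteristic polynomial lies in $\mathfrak n^{il}$ and is bounded by $\|\phi\|_{\cY}^l$. Hence $\|\phi\|_{\cY'}\leq(r_1/r_2)^i\|\phi\|_{\cY}$. For large $j$, it follows that $V_j$ injects into $\cO(\cY)/\mathfrak n^{c_2j}\cO(\cY)$. We conclude by comparing dimensions.
\end{proof}

We now recall the output of patching \cite[Th\'eor\`eme 3.5]{BHS}, \cite[Lemmas 4.17 and 4.18]{CEG}. Put $K_p=\prod_{v\in S}\GL_d(\cO_{K_v})$. There are a complete Noetherian local $\cO_E$-algebra $R'$, with generic fibre $X'$, a local homomorphism
\[
S_\infty=\cO_E[[y_1,\dots,y_b]]\longrightarrow R_\infty=R\,\widehat\otimes\,R',
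\]
and an $R_\infty[[K_p]]$-module $M_\infty$ which is finite projective over $S_\infty[[K_p]]$. We have included the framing variables at $p$ in $R'$. None of these objects depends on $\lambda$.

Let $L_\lambda$ be the algebraic representation of $K_p$ over $\cO_E$ corresponding to $\lambda$, and put $M_\infty(\lambda)=M_\infty\otimes_{\cO_E[[K_p]]}L_\lambda$. This module is finite free over $S_\infty$. By local--global compatibility and a comparison of dimensions, its support $\Sigma$ in the generic fibre is a union of irreducible components of $X^\lambda\times X'$. The set $\mathcal S_\lambda$ injects into $\Sigma\cap\{y=0\}$, compatibly with restriction to the places of $S$.

The first congruence subgroup $K_1\subset K_p$ acts trivially on $L_\lambda/\varpi$. So $M_\infty(\lambda)/(\varpi,y)$ is a quotient of a sum of copies of the finite module $(M_\infty/(\varpi,y))_{K_1}$. It is therefore killed by $\mathfrak m^a$, where $\mathfrak m$ is the maximal ideal of $R_\infty$ and $a$ does not depend on $\lambda$. By the Cayley--Hamilton theorem,
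\begin{equation}\label{loj}
|\xi|^a\leq\max(|\varpi|,|y|)\quad\text{on }\Sigma,\qquad\text{for all }\xi\in\mathfrak m .
\end{equation}
Put $r_1=|\varpi|^{1/a}$, fix $r_2\in p^{\Q}$ with $r_1<r_2<1$, and fix a presentation of $R'$.

We work over $\Cp$. Since $X^\lambda$ is smooth, its irreducible components are disjoint. So the part of $\Sigma$ where $D\in W$ is a union of spaces $X_j\times X_j'$. Here $X'_j$ runs over the finitely many irreducible components of $X'$, and $X_j$ is open and closed in $X^\lambda(W)$. Let $\cY$ be the part of $X_j\times X'_j$ in the polydisc of radius $r_2$. By Theorem \ref{main},
\[
\deg\cY\leq c\deg X_{r_2}^\lambda(W)\leq c\deg(W)\,k^w(\log k)^{2n}.
\]

Let $\cY'\subset\cY$ be the domain $|y|\leq|\varpi|$. By \eqref{loj}, it is the whole locus $|y|\leq|\varpi|$ of $X_j\times X'_j$, and it lies in the polydisc of radius $r_1$. It is finite over the polydisc $|y|\leq|\varpi|$, because $M_\infty(\lambda)$ is finite over $S_\infty$. So $\dim\cY$ general integral combinations of the $y_i/\varpi$ define a finite morphism from $\cY'$ to the unit polydisc. The points with $y=0$ lie in one fibre of this morphism. As the target is normal and $\cY'$ is equidimensional, their number is at most its degree. By Lemma \ref{schwarz} with $c_1=|\varpi|^{-1}$, that degree is at most $c\deg\cY$. Summing over $j$ proves the theorem.\qed

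\subsection{Proof of Corollary \ref{cor}}

The determinants of two elements of $\mathcal S_\lambda$ differ by a residually trivial character which is unramified at $p$ and outside a fixed finite set of places. There are finitely many such characters. So, at the cost of a bounded factor, we may fix $\det\Phi_v$ for all $v\in S$. In each case we exhibit a bounded number of families of bounded degree, and we apply Theorem \ref{global}.

(i) The matrices with a given characteristic polynomial form a variety of dimension $d^2-d$ and bounded degree. So $w=N-|S|(d-1)$.

(ii) We may assume that $H$ contains the scalars. If a crystalline representation factors through $H$, then $\mathbb D_{\mathrm{cris}}$ gives a fibre functor on the representations of $H$, with a tensor automorphism $\Phi$ and exact tensor filtrations. So, in a suitable basis, $\Phi\in H$ and each $\Fil_\tau$ is defined by a cocharacter of $H^\circ$. A complete flag of this kind is fixed by a Borel subgroup of $H^\circ$. If one exists, then a maximal torus of $H^\circ$ has $d$ distinct weights and fixes only finitely many flags. So these flags form finitely many $H^\circ$-orbits, each of dimension at most $h$. After fixing $\det\Phi_v$ and saturating under $\GL_d$, we obtain at $v$ a variety of dimension at most
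\[
(\dim H-1)+[K_v:\Q_p]\,h+(d^2-\dim H).
\]
Its degree does not depend on the value of $\det\Phi_v$, which can be changed by scaling. Hence $w\leq[F^+:\Q]\,h$.

(iii) Restriction from $\Q_p$ to $K_v$ is given by a fixed equivariant morphism between the corresponding varieties $\cF$. After fixing the determinant, the closure of its image has at most $d(d-1)/2$ parameters.\qed

\end{document}
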